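# The complete S-wave spectrum of molecular Ω_b states from light vector exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular Ω_b states have been predicted from ten meson-baryon channels interacting through vector exchange. That set is not closed under the leading interaction. We solve the problem with all twenty S-wave channels, keeping the same coupling and cutoff, and find sixteen states in nine levels instead of ten states in seven. The 3/2⁻ pole predicted at 6665 MeV moves to 6480 MeV, and the pole at 6818 MeV moves to 6709 MeV. New triplets with J^P = 1/2⁻, 3/2⁻, 5/2⁻ appear at 6526 and 6731 MeV. The largest shift does not depend on using a sharp cutoff. If the Ω_c(3090) is the ΞD molecule, we prove that every form factor between 0 and 1 puts this 3/2⁻ level below 6493 MeV and the lower triplet below 6539 MeV. Both bounds are optimal to 1 MeV. Finally, the two lightest states have isospin-violating widths of 0.22 MeV, to be compared with the total widths of 0.024 MeV and zero obtained so far.

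## I. INTRODUCTION

Three of the five narrow Ω_c states found by LHCb [1] can be described as meson-baryon molecules [2,3]. Liang, Dias, Debastiani and Oset [4] carried this description to the beauty sector. They obtained 1/2⁻ poles at 6405 and 6465 MeV, 3/2⁻ poles at 6427 and 6665 MeV, and degenerate 1/2⁻, 3/2⁻ poles at 6508, 6676 and 6818 MeV.

LHCb later observed four Ω_b peaks between 6316 and 6350 MeV [5], usually read as P-wave three-quark states (see Ref. [6] for a recent study). Liang and Oset [7] compared the molecular predictions with weaker structures at higher mass and gave their partial widths. A different molecular model, with SU(6) light spin-flavor symmetry, suggests a state near 6360 MeV [8]. To our knowledge, Refs. [4,7] remain the most detailed predictions of the vector-exchange approach.

Their channels were inherited from Ref. [3], which kept only thresholds near the observed Ω_c states. There Ω_cω was also dropped, because its diagonal interaction vanishes. In the beauty sector this leaves out ΩB̄_s, which couples to Ξ\*B̄ by K\* exchange. It also leaves out Ω_bω, whose threshold coincides with that of Ξ′_bK̄\*. Neither transition is suppressed by the heavy quark mass. Analogous channels have been included for charm [2,9–11] and for doubly heavy baryons [12], and we claim no novelty for the flavor couplings themselves.

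Here we determine the complete Ω_b spectrum of this interaction, prove bounds on the most affected levels for arbitrary regulators, and calculate widths that had been missed. All results are statements about the model defined below. The numbers are evaluations of the closed formulas given in the text.

## II. FORMALISM

### A. Channels and interaction

We take all S-wave pairs of a ground-state baryon and a ground-state meson with the flavor of the Ω_b and I = 0. They are listed in Table I. The masses, in MeV, are the following, and they reproduce the thresholds of Ref. [4].

- Mesons: K̄ 496, η 548, η′ 958, K̄\* 894, ω 783, φ 1019, B̄ 5280, B̄\* 5325, B̄_s 5367, B̄_s\* 5415.
- Baryons: Ξ 1318, Ξ\* 1533, Ω 1672, Ξ_b 5793, Ξ′_b 5935, Ξ_b\* 5955, Ω_b 6046, Ω_b\* 6071.

**TABLE I.** The twenty channels, grouped in blocks, with thresholds in MeV. A dagger marks a channel absent from Ref. [4].

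| Block | Channels | J (negative parity) |
|---|---|---|
| 0 | Ξ_bK̄ (6289) | 1/2 |
| 1 | Ξ′_bK̄ (6431), Ω_bη (6594), Ω_bη′† (7004) | 1/2 |
| 2 | Ξ_b\*K̄ (6451), Ω_b\*η (6619), Ω_b\*η′† (7029) | 3/2 |
| 3 | ΞB̄ (6598) | 1/2 |
| 4 | Ξ\*B̄ (6813), ΩB̄_s† (7039) | 3/2 |
| 5 | ΞB̄\* (6643) | 1/2, 3/2 |
| 6 | Ξ\*B̄\*† (6858), ΩB̄_s\*† (7087) | 1/2, 3/2, 5/2 |
| 7 | Ξ_bK̄\* (6687) | 1/2, 3/2 |
| 8 | Ξ′_bK̄\* (6829), Ω_bω† (6829), Ω_bφ† (7065) | 1/2, 3/2 |
| 9 | Ξ_b\*K̄\*† (6849), Ω_b\*ω† (6854), Ω_b\*φ† (7090) | 1/2, 3/2, 5/2 |

Let W = √s. For a channel with baryon mass M and meson mass m, define

$$\bar E=\frac{W^2+M^2-m^2}{2W},\quad \bar\omega=W-\bar E,\quad \kappa^2=M^2-\bar E^2,\quad N^2=\frac{M+\bar E}{2M}.$$

The amplitude is that of Ref. [4], with f = 93 MeV:

$$T=(1-VG)^{-1}V,\qquad V_{ij}=D_{ij}\,\frac{2W-M_i-M_j}{4f^2}\,N_iN_j. \tag{1}$$

Heavy vector exchange carries a factor λ ≃ 0.1. We set λ = 0 until Sec. III C.

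Light vector exchange is spin independent and couples to the light-flavor charges [3,13]:

$$D=\sum_{\alpha,\beta=u,d,s}T^{\rm meson}_{\alpha\beta}\,T^{\rm baryon}_{\beta\alpha}. \tag{2}$$

Here $T_{\alpha\beta}$ turns a quark β into α and an antiquark $\bar\alpha$ into $-\bar\beta$. This operator preserves the spin and SU(3) multiplet of each hadron (the nonet for light mesons), so it does not connect different blocks. On flavor-symmetric baryons it acts as $T_{\beta\alpha}=c^\dagger_\beta c_\alpha$, with bosonic operators $c_\alpha$.

For a decuplet baryon and a meson $b\bar\alpha$, Eq. (2) gives $D=-A^\dagger A$, where $A|\bar\alpha\rangle|B\rangle=c_\alpha|B\rangle$. The I = 0 state $\sum_{q=u,d}|\bar q\rangle|ssq\rangle/\sqrt2$ is sent to $\sqrt2|ss\rangle$, and $|\bar s\rangle|sss\rangle$ is sent to $\sqrt3|ss\rangle$. Hence

$$D^{(4)}=D^{(6)}=-\begin{pmatrix}2&\sqrt6\\ \sqrt6&3\end{pmatrix}. \tag{3}$$

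The attractive eigenvalue is −5. Keeping only Ξ\*B̄ replaces it by −2.

For a sextet baryon and a meson $s\bar q$, let $|K\rangle$ and $|t\rangle$ be the I = 0 and I = 1 combinations $(|su\rangle|s\bar u\rangle\pm|sd\rangle|s\bar d\rangle)/\sqrt2$. Equation (2) gives

$$D|K\rangle=-|K\rangle+|ss\rangle|u\bar u+d\bar d-2s\bar s\rangle,\qquad D|t\rangle=|t\rangle+|ss\rangle|u\bar u-d\bar d\rangle. \tag{4}$$

The elements among the $\Omega_b^{(*)}$ channels vanish. As in Ref. [3], we use $\eta=(u\bar u+d\bar d-s\bar s)/\sqrt3$, $\eta'=(u\bar u+d\bar d+2s\bar s)/\sqrt6$ and ideal ω-φ mixing. The transition elements $d_j=D_{Kj}$ are then

$$d_\eta=4/\sqrt3,\quad d_{\eta'}=-\sqrt{2/3},\quad d_\omega=\sqrt2,\quad d_\phi=-2. \tag{5}$$

The antitriplet has no ss member and the octet has no sss member, so the remaining blocks have one channel each. They have D = −1 (blocks 0, 7) and D = −2 (blocks 3, 5). All light-exchange elements shared with Ref. [4] agree with it, up to the phases of the states.

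### B. Loop function and pole conditions

With $E=\sqrt{q^2+M^2}$, $\omega=\sqrt{q^2+m^2}$ and a regulator F(q), the loop function is

$$G=\frac{M}{2\pi^2}\int_0^\infty dq\,F(q)\,\frac{q^2(\omega+E)}{\omega E\,[W^2-(\omega+E)^2]}. \tag{6}$$

Put Σ = ω + E and Z = 1 − (m² − M²)²/(ΣW)². Then $4(q^2+\kappa^2)=(\Sigma^2-W^2)Z$ and $2(\bar\omega E+\bar E\omega)=\Sigma WZ$. It follows that

$$G=-\frac{M\,S}{4\pi^2W},\qquad S=\int_0^\infty dq\,F(q)\,\frac{q^2}{q^2+\kappa^2}\Big(\frac{\bar E}{E}+\frac{\bar\omega}{\omega}\Big). \tag{7}$$

For F = θ(Λ − q) the integral is elementary (an equivalent form is given in Ref. [14]):

$$S=\sum_{(e,\mu)=(\bar E,M),(\bar\omega,m)}\Big[e\,{\rm arsinh}\frac{\Lambda}{\mu}-\kappa\arctan\frac{e\Lambda}{\kappa\sqrt{\Lambda^2+\mu^2}}\Big]. \tag{8}$$

Above threshold, at momentum k, one replaces −κ arctan(x/κ) by iπk/2 − k artanh(k/x).

Unless stated otherwise, Λ = 650 MeV. Equation (8) then gives G = −1.747 MeV for Ξ\*B̄ at 6665 MeV, and −8.78 MeV for Ω_bη at 6405 MeV. The couplings tabulated in Ref. [4] imply −1.746 and −8.79 MeV. We use the covariant form (6) because it matches these values; the positive-energy form printed in Ref. [3] differs by 2% in the first case.

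Now define

$$v_i=\frac{(W-M_i)N_i^2}{2f^2},\qquad u_i=-v_iG_i=\Big(1-\frac{M_i}{W}\Big)\frac{(M_i+\bar E_i)\,S_i}{(4\pi f)^2},\qquad r_{ij}=\frac{2W-M_i-M_j}{2\sqrt{(W-M_i)(W-M_j)}}. \tag{9}$$

Then $V_{ij}=D_{ij}r_{ij}\sqrt{v_iv_j}$. In each block det(1 − VG) = 1 − Φ(W), with

$$\Phi=\begin{cases}|D|\,u_1 & \text{blocks 0, 3, 5, 7},\\[2pt] u_1\big[1+r^2(d_2^2u_2+d_3^2u_3)\big] & \text{blocks 1, 2, 8, 9},\\[2pt] 2u_1+3u_2+6(r^2-1)u_1u_2 & \text{blocks 4, 6}.\end{cases} \tag{10}$$

Here r = r₁₂ ≥ 1, and the channels are numbered as in Table I.

We consider W between 6071 MeV and the lowest threshold of the block. In this range |G_i| is increasing by Eq. (6), and N_i² is increasing because $d\bar E/dW=\bar\omega/W>0$. Each term of Φ is a product of these positive functions and of a factor that is constant, or W − M_i, or (2W − M_i − M_j)². Hence **Φ is strictly increasing for every nonzero F ≥ 0**, and each block has at most one bound level in this range.

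## III. RESULTS

### A. The spectrum

Block 0 has Φ = 0.79 at threshold and does not bind. Each of the other nine blocks has a root, given to the nearest MeV in Table II.

As an example, take block 4 at W = 6480 MeV. For Ξ\*B̄, (Ē, κ, S) = (1270.2, 858.3, 166.03) MeV. For ΩB̄_s they are (1233.1, 1129.2, 101.22) MeV. Equations (9) and (10) give Φ = 0.9996.

**TABLE II.** The bound levels. The quantities u_i, Φ and Φ′ = dΦ/dW (in MeV⁻¹) are evaluated at the quoted mass, in MeV.

| Block | J | Mass | Ref. [4] | u₁, u₂, u₃ | Φ | Φ′ |
|---|---|---|---|---|---|---|
| 1 | 1/2 | 6405 | 6405.2 | 0.4945, 0.1820, 0.0635 | 1.0047 | 0.0132 |
| 2 | 3/2 | 6426 | 6427.1 | 0.4998, 0.1780, 0.0625 | 1.0051 | 0.0133 |
| 3 | 1/2 | 6464 | 6465.3 | 0.5002 | 1.0005 | 0.0049 |
| 4 | 3/2 | **6480** | 6664.8 | 0.2602, 0.1598 | 0.9996 | 0.0024 |
| 5 | 1/2, 3/2 | 6509 | 6508.0 | 0.5006 | 1.001 | 0.0049 |
| 6 | 1/2, 3/2, 5/2 | **6526** | absent | 0.2611, 0.1593 | 0.9999 | 0.0024 |
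| 7 | 1/2, 3/2 | 6676 | 6676.1 | 1.0029 | 1.0029 | 0.017 |
| 8 | 1/2, 3/2 | **6709** | 6817.5 | 0.4116, 0.3732, 0.1667 | 0.9967 | 0.0083 |
| 9 | 1/2, 3/2, 5/2 | **6731** | absent | 0.4163, 0.3671, 0.1649 | 1.0003 | 0.0083 |

As a check, we remove the channels marked with a dagger. Blocks 1, 2, 4 and 8 then give 6406, 6427, 6665.5 and 6818 MeV. Together with blocks 3, 5 and 7, this recovers all seven poles of Ref. [4] within 1.5 MeV. The shifts of 185 and 108 MeV are therefore due to the added channels, and not to setting λ = 0.

Below 6550 MeV there are now nine states instead of five. One of them has J^P = 5/2⁻. It lies more than 300 MeV below every S-wave threshold of that spin, so its decays to two ground-state hadrons require at least a D wave.

### B. Bounds for arbitrary regulators

The levels of blocks 4 and 6 are deeply bound and sensitive to the regulator: a change of 10 MeV in Λ moves them by about 17 MeV. We now remove the assumption of a sharp cutoff.

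Let F be common to all channels and to both heavy flavors, as heavy quark symmetry suggests [15], and let the loops converge. We say that a level lies below W if Φ(W) > 1. By monotonicity this excludes any root between W and threshold.

**Statement 1.** *Let 0 ≤ F ≤ 1, with otherwise arbitrary shape and range. Suppose the ΞD level (m_D = 1867 MeV, D = −2) lies at or below 3090 MeV. Then the level of block 4 lies below 6493 MeV, and that of block 6 lies below 6539 MeV.*

The hypothesis is the assignment of the Ω_c(3090) made in Refs. [2,3]. For Λ = 650 MeV the ΞD level is at 3086 MeV, and heavy vector exchange raises it to 3091 MeV [3].

*Proof.* Write $u_i=\int F\rho_i\,dq$, with ρ_i read from Eqs. (7) and (9). Let ρ_c refer to ΞD at 3090 MeV. Let ρ₁ and ρ₂ refer to block 4 at 6493 MeV, or to block 6 at 6539 MeV. Differentiation gives

$$-\frac{d}{dq^2}\ln\frac{\rho}{q^2}=\frac1{q^2+\kappa^2}+\frac12\Big[\frac p{E^2}+\frac{1-p}{\omega^2}\Big],\qquad p=\frac{\bar E/E}{\bar E/E+\bar\omega/\omega}. \tag{11}$$

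We measure squared momenta in GeV². The four beauty channels have κ² > 0.70 and m² > M² > 2.35. For them the right side of Eq. (11) is at most

$$\frac1{q^2+0.70}+\frac1{2(q^2+2.35)}.$$

For ΞD we have κ² < 0.145. Since ω > E, we also have p ≥ Ē/W > 0.408. By convexity of 1/x, the bracket in Eq. (11) is at least 1/[q² + pM² + (1 − p)m²], which exceeds 1/(q² + 2.78). Subtracting the two bounds, we find for i = 1, 2

$$\frac{d}{dq^2}\ln\frac{\rho_i}{\rho_c}\ \ge\ \frac{0.555}{(q^2+0.145)(q^2+0.70)}-\frac{0.215}{(q^2+2.35)(q^2+2.78)}>0 .$$

Thus R(q) = (2ρ₁ + 3ρ₂)/(2ρ_c) is increasing.

Let θ be the sharp cutoff at Λ. The functions F − θ and R(q) − R(Λ) are both nonpositive for q < Λ and both nonnegative for q > Λ, so their product is nonnegative. We multiply this product by 2ρ_c and integrate, as in the bathtub principle [16]. With X = 2u₁ + 3u₂ and x = 2u_c, this gives

$$\Phi[F]\ \ge\ X[F]\ \ge\ X[\theta]+R(\Lambda)\,\big(x[F]-x[\theta]\big). \tag{12}$$

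By hypothesis x[F] ≥ 1. At Λ = 650 MeV, Eq. (8) gives x[θ] = 1.02147 and the following values.

| Block, W | u₁ | u₂ | X[θ] | R(Λ) | Lower bound on Φ[F] |
|---|---|---|---|---|---|
| 4, 6493 | 0.26979 | 0.16389 | 1.03125 | 1.408 | 1.0010 |
| 6, 6539 | 0.27074 | 0.16336 | 1.03156 | 1.408 | 1.0013 |

Both lower bounds exceed 1. ∎

The bounds are nearly attained. The sharp cutoff Λ ≃ 642.5 MeV has x = 1. Since R varies by only 1% between this cutoff and 650 MeV, it has Φ < 1.002 at the two energies above. With Φ′ = 0.0024 MeV⁻¹, its levels are less than 1 MeV below the bounds.

One may also give up the value of f and the condition F ≤ 1.

**Statement 2.** *For any F ≥ 0 and any f, if the ΞB̄ level lies at or below 6465 MeV, then the level of block 4 lies below 6596 MeV.*

*Proof.* Normalize ρ/q² to 1 at q = 0. It becomes

$$\frac{\kappa^2}{q^2+\kappa^2}\Big[p_0\frac{M}{E}+(1-p_0)\frac{m}{\omega}\Big],\qquad p_0=p(q=0).$$

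Regarded as a function of κ, M, m and p₀, this increases with the first three. For M < m it decreases with p₀.

For ΞB̄ at 6465 MeV, (κ, p₀) = (521 MeV, 0.480). At 6596 MeV, Ξ\*B̄ has (702 MeV, 0.473) and ΩB̄_s has (1018 MeV, 0.447). Neither has a lighter baryon or meson than ΞB̄.

Hence the ratio (2ρ₁ + 3ρ₂)/(2ρ_{ΞB̄}) is smallest at q = 0. There it equals 1.002, independently of f. Integrating against F gives Φ(6596) > 2u_{ΞB̄}(6465) ≥ 1. ∎

Once ΩB̄_s is included, no common regulator and no coupling strength can therefore give both of the masses 6465 and 6665 MeV.

### C. Widths

Let g_i be the couplings at a pole and set $y_i=g_i/\sqrt{v_i}$. The pole equation g = VGg and the usual expression for a partial width become

$$y_i=-\sum_jD_{ij}r_{ij}u_jy_j,\qquad \Gamma_i=2|y_i|^2\,{\rm Im}\,u_i. \tag{13}$$

**The lightest doublet.** In blocks 1 and 2, write u = u₁. Eliminating the η and η′ channels gives T₁₁ = −v₁Φ/[u(1 − Φ)]. Therefore y_K² = 1/(uΦ′), and y_j = −r d_j u y_K for j = η, η′. For block 1 this yields g_K = 2.04, as in Ref. [4].

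These states lie far above the $\Omega_b^{(*)}\pi^0$ thresholds, which they can reach through isospin breaking. The mechanism is familiar from the $D_{s0}^*(2317)$ [17], and it has two sources.

1. The channels containing K⁻ and K̄⁰ have different masses. This gives an element $\delta=(u_{K^-}-u_{\bar K^0})/2$ between |K⟩ and |t⟩.
2. The physical pion is π⁰ = π₃ + εη + ε′η′, where π₃ is the pure isovector state.

Define

$$e_0=\epsilon d_\eta+\epsilon'd_{\eta'},\qquad e_1=\epsilon d_\eta u_\eta+\epsilon'd_{\eta'}u_{\eta'}.$$

By Eq. (4), $D_{tt}=1$, $D_{t\pi}=\sqrt2$, $D_{K\pi}=e_0$, $D_{t\eta}=-\sqrt2\epsilon$ and $D_{t\eta'}=-\sqrt2\epsilon'$. Put χ = u y_t + δ y_K. To first order in isospin breaking, Eq. (13) reads

$$y_t=-\chi-\sqrt2\,r\,u_\pi y_\pi-\sqrt2\,r^2u\,e_1y_K,\qquad y_\pi=-\sqrt2\,r\chi-r\,e_0u\,y_K .$$

We have neglected the charge dependence of r, which changes the amplitude by less than 1%. Solving for y_π, we obtain

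$$\Gamma_{\pi^0}=\frac{2r^2\,{\rm Im}\,u_\pi}{u\,\Phi'}\;\frac{\big[\sqrt2\,\delta+e_0u(1+u)-2r^2u^2e_1\big]^2}{|1+u-2r^2u\,u_\pi|^2}. \tag{14}$$

We use ε = 0.017 ± 0.002 and ε′ = 0.004 ± 0.001 [18], a pion mass of 135 MeV and a kaon splitting of 3.9 MeV. For the baryon splitting we take 3.4 ± 1.0 MeV, the central value being that of the Ξ_b\* doublet [19]. Then e₀ = 0.0360, and the other inputs and results are in Table III.

**TABLE III.** Isospin-violating widths in MeV. The errors come from ε, ε′ and the baryon splitting only.

| Decay | r² | δ | e₁ | u_π | Γ | Total width in Ref. [7] |
|---|---|---|---|---|---|---|
| Ω_b(6405) → Ω_bπ⁰ | 1.018 | 0.0168 | 0.0069 | 0.348 + 0.504i | 0.22 ± 0.04 | 0.024 |
| Ω_b(6426) → Ω_b\*π⁰ | 1.020 | 0.0173 | 0.0068 | 0.349 + 0.493i | 0.22 ± 0.04 | 0 |

The two sources add constructively; the mass splittings alone would give 0.06 MeV. If the Ξ_bK̄ width of Ref. [7] is retained, that mode accounts for only about a tenth of the decays of the Ω_b(6405). Radiative decays and D-wave decays to Ξ_bK̄, studied for charm in Ref. [20], are not included here.

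**The state at 6480 MeV.** This level lies above the Ξ_b\*K̄ threshold and decays there through heavy vector exchange.

That exchange swaps the b quark of the baryon with the quark of the meson. We use the wave functions of Ref. [3], in which the heavy quark is the first one. Their overlaps are $\langle\Xi^*|s(sq+qs)/\sqrt2\rangle=\sqrt{2/3}$, $\langle\Xi^*|qss\rangle=1/\sqrt3$ and $\langle\Omega|sss\rangle=1$. The elements between block 2 (rows) and block 4 (columns) are therefore

$$D=\lambda\begin{pmatrix}\sqrt{2/3}&0\\ \sqrt2/3&-1/\sqrt3\\ 1/3&\sqrt{2/3}\end{pmatrix}.$$

The first two entries of the first column are those of Ref. [4], in our phase convention.

In block 4, r² − 1 = 2 × 10⁻⁴. Neglecting it, the unperturbed couplings are $y=(\sqrt2,\sqrt3)/\sqrt{\Phi'}$, with Φ′ = 0.00237 MeV⁻¹. They produce in block 2 the source

$$b_i=-\sum_jD_{ij}r_{ij}u_jy_j=-\frac{\lambda}{\sqrt{\Phi'}}\,(0.510,\ 0.029,\ 0.651).$$

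We solve Eq. (13) in block 2 with this source. The second-order pole shift $-\sum_iu_ib_iy_i$ is then

$$\delta W=-\sum_{j=\eta,\eta'}u_jb_j^2-\frac{u_K\big(b_K-r\sum_jd_ju_jb_j\big)^2}{1-\Phi^{(2)}} . \tag{15}$$

At 6480 MeV, block 2 has u_K = 0.780 + 0.366i, u_η = 0.242, u_η′ = 0.077, r = 1.008 and Φ⁽²⁾ = 1.844 + 0.866i. With λ = 0.1 we find δW = (0.7 − 0.3i) MeV.

The state should thus appear as a narrow peak in Ξ_b\*K̄, about 30 MeV above threshold, with a partial width of about 0.6 MeV.

## IV. CONCLUSIONS

With all S-wave channels included, the interaction of Ref. [4] binds sixteen Ω_b states in nine levels. Five of the seven earlier poles are confirmed, and two move down by 185 and 108 MeV. Six states are new, including two with J^P = 5/2⁻. The ΞD interpretation of the Ω_c(3090) forces a 3/2⁻ state below 6493 MeV and a triplet below 6539 MeV for every form factor between 0 and 1. The two lightest states have π⁰ widths of 0.22 MeV, well above their previously calculated total widths.

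The limitations are those of the model. We have omitted pion exchange, pseudoscalar-vector mixing, the widths of the constituents and mixing with three-quark states. These effects will split the degenerate levels and add to the widths. A binding of 330 MeV is also a severe test of a contact interaction. For this reason the bounds of Sec. III B are firmer than the central masses of blocks 4 and 6.

The same equations can be tested in the charm sector. Including ΩD_s moves the Ξ\*D pole of Ref. [3] from 3290 MeV to about 3145 MeV at λ = 0. This is at the Ξ_c\*K̄ threshold, so its line shape needs a separate coupled-channel study. In the beauty sector, the most direct tests are the Ξ_b\*K̄ spectrum up to 6500 MeV and the $\Omega_b^{(*)}\pi^0$ spectra between 6400 and 6430 MeV.

## References

[1] R. Aaij et al. (LHCb), Phys. Rev. Lett. 118, 182001 (2017).

[2] G. Montaña, A. Feijoo and A. Ramos, Eur. Phys. J. A 54, 64 (2018).

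[3] V. R. Debastiani, J. M. Dias, W. H. Liang and E. Oset, Phys. Rev. D 97, 094035 (2018).

[4] W. H. Liang, J. M. Dias, V. R. Debastiani and E. Oset, Nucl. Phys. B 930, 524 (2018), arXiv:1711.10623.

[5] R. Aaij et al. (LHCb), Phys. Rev. Lett. 124, 082002 (2020).

[6] Z. L. Zhang, S. Q. Luo, S. W. Wang and Q. Chang, arXiv:2609.20392.

[7] W. H. Liang and E. Oset, arXiv:2001.02929.

[8] J. Nieves, R. Pavao and L. Tolos, Eur. Phys. J. C 80, 22 (2020).

[9] J. Hofmann and M. F. M. Lutz, Nucl. Phys. A 763, 90 (2005); 776, 17 (2006).

[10] O. Romanets et al., Phys. Rev. D 85, 114032 (2012); J. Nieves, R. Pavao and L. Tolos, Eur. Phys. J. C 78, 114 (2018).

[11] R. Chen, A. Hosaka and X. Liu, Phys. Rev. D 97, 036016 (2018).

[12] W. F. Wang, A. Feijoo, J. Song and E. Oset, arXiv:2208.14858.

[13] E. Oset and A. Ramos, Eur. Phys. J. A 44, 445 (2010); S. Sarkar et al., Eur. Phys. J. A 44, 431 (2010).

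[14] J. A. Oller, E. Oset and J. R. Peláez, Phys. Rev. D 59, 074001 (1999), and errata.

[15] A. Ozpineci, C. W. Xiao and E. Oset, Phys. Rev. D 88, 034018 (2013); J. X. Lu et al., Phys. Rev. D 92, 014036 (2015).

[16] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 1.14.

[17] A. Faessler et al., arXiv:0705.0254; M. F. M. Lutz and M. Soyeur, arXiv:0710.1545; F. K. Guo et al., arXiv:0806.3374.

[18] P. Kroll, arXiv:hep-ph/0509031.

[19] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[20] N. Ikeno, W. H. Liang and E. Oset, Phys. Rev. D 109, 054023 (2024).
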